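# LARGE DEVIATION FOR DIFFUSIONS IN HILBERT SPACES BY A FEEDBACK ARGUMENT

Claude

*Autonomous unpublished manuscript*

Feng proved a large deviation principle for small Hilbert-space-valued diffusions with nonlinear dissipative drift. His proof rests on the Feng–Kurtz theory and on a comparison principle for an infinite-dimensional Hamilton–Jacobi equation.

We prove the same theorem, under the same hypotheses, without either tool. Itô's formula is applied to the squared distance between the diffusion and a controlled path, and the result is inserted in an exponential martingale. One sign in the exponent gives the lower bound. The other gives the upper bound and exponential tightness. The argument also identifies the rate function as an action integral.

**1. Introduction.** This paper concerns the main result of Feng [9, Theorem 1.10], a Freidlin–Wentzell theorem in Hilbert space. Three features make that result delicate. The drifts converge only as graphs, to an operator that may be nonlinear, unbounded and multivalued. The limiting noise coefficient may be degenerate and need not be Hilbert–Schmidt. Finally, convergence is assumed only for the covariances, not for the noise coefficients themselves.

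1.1. *Background.* The proof in [9] starts from an abstract theorem of Feng and Kurtz [10]. It establishes convergence of nonlinear generators on smoothed Tataru distances and relates two notions of viscosity solution. It then proves a comparison principle by perturbed optimization and doubling of variables, following Tataru and Crandall–Lions [6].

We instead compare the diffusion $X_n$ with a path $Z$ driven by the *same* dissipative operator $C_n$. The contribution of $C_n$ to $d\|X_n-Z\|^2$ is then nonpositive and can be dropped. With $B_n$ denoting the noise coefficient, the martingale part of $\frac\lambda2\|X_n-Z\|^2$ is matched by the exponential martingale associated with
$$v=\pm\lambda B_n^*(X_n)(X_n-Z).$$
For the lower bound, $Z$ approximates a prescribed path and we take the minus sign. For the upper bound we take the plus sign and also use $v$ as the control of $Z$, so that $Z$ follows $X_n$. Neither step inverts a covariance.

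1.2. *Basic setup.* Let $E$ and $U_0$ be real separable Hilbert spaces and let $W$ be a cylindrical Wiener process on $U_0$. Consider
$$dX_n=\bigl(C_nX_n+F_n(X_n)\bigr)\,dt+\frac1{\sqrt n}B_n(X_n)\,dW, \tag{1.1}$$
with $X_n(0)$ independent of $W$. We use the usual augmentation $(\mathcal F^n_t)$ of the filtration generated by $X_n(0)$ and $W$.

An operator $C\subset E\times E$ is *dissipative* if $\langle\xi-\xi',\eta-\eta'\rangle\le0$ for all $(\xi,\eta),(\xi',\eta')\in C$. It is *$m$-dissipative* if, in addition, $\mathrm{Id}-hC$ is onto for every $h>0$.

1.3. *Assumptions and main result.* The hypotheses are Conditions 1.11 and 1.12 of [9]. We write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm.

CONDITION 1.1.

(1) For each $n$, the maps $C_n,F_n:E\to E$ and $B_n:E\to L_2(U_0,E)$ are globally Lipschitz. The constants may depend on $n$.

(2) Each $C_n$ is $m$-dissipative and $C_n0=0$. There is an $m$-dissipative $C$ with dense domain $\mathcal D(C)$ such that every $(\xi,\eta)\in C$ is the limit of a sequence $(\xi_n,C_n\xi_n)$.

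(3) If $x_n\to x$, then $n^{-1}\|B_n(x_n)\|_{HS}^2\to0$.

(4) There are maps $F:E\to E$ and $B:E\to L(U_0,E)$, both Lipschitz with a constant $L$ (for $B$, in operator norm), such that $x_n\to x$ and $p_n\to p$ imply
$$F_n(x_n)\to F(x),\qquad \|B_n^*(x_n)p_n\|\to\|B^*(x)p\|.$$

By (1), equation (1.1) has a unique continuous strong solution, which is a Markov process [7].

CONDITION 1.2. For all $T,a>0$ and every compact $K_0\subset E$, there is a compact $K\subset E$ with
$$\limsup_{n\to\infty}\sup_{x\in K_0}\frac1n\log P\bigl(X_n(t)\notin K\text{ for some }0<t\le T\mid X_n(0)=x\bigr)\le-a.$$

THEOREM 1.3 (Feng). *Assume Conditions 1.1 and 1.2, and let $\{X_n(0)\}$ satisfy the large deviation principle with good rate function $I_0$. Then:*

(a) *$\{X_n\}$ is exponentially tight in $C_E[0,\infty)$.*

(b) *For $f\in C_b(E)$, the limit*
$$V(t)f(x)=\lim_{n\to\infty,\ x'\to x}\frac1n\log\mathbb E\bigl[e^{nf(X_n(t))}\mid X_n(0)=x'\bigr] \tag{1.2}$$
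*exists, and the operators $V(t)$ form a semigroup on $C_b(E)$.*

(c) *$\{X_n\}$ satisfies the large deviation principle in $C_E[0,\infty)$ with good rate function*
$$I(y)=I_0(y(0))+\sup_{0=t_0\le t_1\le\dots\le t_m}\ \sum_{i=1}^mI_{t_i-t_{i-1}}\bigl(y(t_i)\mid y(t_{i-1})\bigr), \tag{1.3}$$
*where $I_t(z\mid x)=\sup_{f\in C_b(E)}\{f(z)-V(t)f(x)\}$.*

The proof also gives $I(y)=I_0(y(0))+\sup_TA_T(y)$, where $A_T$ is the action (3.4). In [9] such a representation is a further step, sketched for the examples.

1.4. *Relation to earlier work.* Kraaij [11] reproved the abstract Feng–Kurtz theorem, with the comparison principle still a hypothesis. Święch [18] developed another viscosity solution approach in Hilbert spaces.

The weak convergence method of Budhiraja and Dupuis [3] has been applied to monotone equations on a Gelfand triple [13, 17] and to multivalued equations in finite dimensions [16]. Lemma 3.3 below is a relative of the level-set compactness lemmas in those papers. That method rests on a variational representation and on convergence of the controlled equations. Under Condition 1.1, however, $B_n(x)u$ need not converge even for fixed $x$ and $u$.

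Closest in outline is the martingale approach of Puhalskii [15] and of Chigansky and Liptser [4] in finite dimensions. As in [4], we combine local bounds with exponential tightness. There, exponential tightness has a separate proof, and the degenerate lower bound is obtained by adding an independent noise. The feedback makes both steps unnecessary.

The idea of steering an auxiliary path toward an observed one is borrowed from the control with a guide of Krasovskii and Subbotin [12], in the regularized form of Osipov and Kryazhimskii [14]. The weighted squared distance is the familiar penalty of comparison proofs, including the one in [9]. Lemma 3.1 is a case of the classical nonlinear Trotter–Kato theorem [1, 2]. The contribution here is the use of these devices in Sections 3.3 and 3.4.

1.5. *Notation.* For $K\subset E$, $C_K[0,T]$ is the set of continuous paths in $K$, and $\|y\|_T=\sup_{t\le T}\|y(t)\|$. The space $C_E[0,\infty)$ carries the topology of locally uniform convergence. LDP means large deviation principle with speed $n$. Every $o(1)$ is a nonrandom sequence tending to zero.

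**2. General large deviation facts.** We need only the following textbook results from large deviation theory.

PROPOSITION 2.1. *Let $Y_n$ be random variables in a complete separable metric space $(S,d)$.*

(a) *Suppose that $\{Y_n\}$ is exponentially tight and that, for every $y\in S$,*
$$\lim_{\delta\downarrow0}\liminf_n\frac1n\log P(d(Y_n,y)<\delta)=\lim_{\delta\downarrow0}\limsup_n\frac1n\log P(d(Y_n,y)<\delta)=-J(y).$$
*Then $J$ is a good rate function and $\{Y_n\}$ satisfies the LDP with rate $J$.*

(b) *Suppose that $\{Y_n\}$ satisfies the LDP with good rate $J$. Then it is exponentially tight, and $n^{-1}\log\mathbb Ee^{nf(Y_n)}\to\sup(f-J)$ for $f\in C_b(S)$. If $\pi$ is a continuous map into a metric space, then $\{\pi(Y_n)\}$ satisfies the LDP with good rate $z\mapsto\inf\{J(y):\pi(y)=z\}$.*

(c) *Let $S=C_E[0,\infty)$. If for every $T$ the restrictions to $[0,T]$ satisfy the LDP with good rate $J_T$, then $\{Y_n\}$ satisfies the LDP with good rate $\sup_TJ_T$.*

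In [8], part (a) is Theorem 4.1.11 with Lemma 1.2.18. Part (b) is Exercise 4.1.10 with Theorems 4.3.1 and 4.2.1, and part (c) is Theorem 4.6.1.

**3. Large deviation for the diffusions.** The hypotheses of Theorem 1.3 are in force from now on. Until Section 3.5 we fix $T>0$ and restrict all paths to $[0,T]$.

3.1. *Controlled paths.* For $x\in E$ and $g\in L^1(0,T;E)$, let $\Gamma_n(x,g)$ be the solution of the Lipschitz differential equation
$$\dot z=C_nz+g,\qquad z(0)=x. \tag{3.1}$$
If $z,\tilde z$ are solutions with forcing terms $g,\tilde g$, dissipativity gives
$$\frac d{dt}\frac12\|z-\tilde z\|^2\le\langle z-\tilde z,g-\tilde g\rangle, \tag{3.2}$$
and hence
$$\|z(t)-\tilde z(t)\|\le\|z(s)-\tilde z(s)\|+\int_s^t\|g-\tilde g\|\,dr,\qquad s\le t. \tag{3.3}$$

LEMMA 3.1. *The paths $\Gamma_n(x,g)$ converge uniformly on $[0,T]$ to a path $\Gamma(x,g)$.*

A short proof is in the Appendix. The limit is the usual mild solution of $\dot z\in Cz+g$, although we use only its definition as a limit. Define the *action* of $y\in C_E[0,T]$ by
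$$A_T(y)=\inf\Bigl\{\frac12\int_0^T\|u\|^2dt:\ u\in L^2(0,T;U_0),\ y=\Gamma\bigl(y(0),F(y)+B(y)u\bigr)\Bigr\}, \tag{3.4}$$
with $\inf\emptyset=\infty$ and $A_0=0$.

By (3.3), $\Gamma_n(x_n,g)\to\Gamma(x,g)$ whenever $x_n\to x$. So $\Gamma$ inherits from $\Gamma_n$ the flow property $\Gamma(x,g)(s+\cdot)=\Gamma(\Gamma(x,g)(s),g(s+\cdot))$. Splitting and concatenating controls then gives
$$A_{s+t}(y)=A_s(y)+A_t(y(s+\cdot)). \tag{3.5}$$

LEMMA 3.2. *Let $K,Q\subset E$ be compact. Uniformly in $x\in K$ and $p\in Q$,*
$$F_n(x)\to F(x),\qquad\|B_n^*(x)p\|^2\to\|B^*(x)p\|^2,\qquad n^{-1}\|B_n(x)\|_{HS}^2\to0.$$
*Moreover, $\|F_n(x)\|$ and the operator norms $\|B_n(x)\|$ are bounded uniformly in $n$ and $x\in K$.*

PROOF. Conditions 1.1(3) and (4) also hold along subsequences, because missing terms can be filled in with the limit. If uniform convergence failed, a convergent subsequence of offending points would contradict them. It follows that $\|F_n(x)\|$ and, for each fixed $p$, $\|B_n^*(x)p\|$ are bounded in $n$ and $x\in K$. Now apply the uniform boundedness principle. □

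The last deterministic ingredient is proved in Section 4.

LEMMA 3.3. *Let $K\subset E$ be compact and $0\le b<\infty$. For $n$ in an infinite set of integers, let $x_n\in C_K[0,T]$ and $u_n\in L^2(0,T;U_0)$, and put*
$$g_n=F_n(x_n)+B_n(x_n)u_n,\qquad z_n=\Gamma_n(x_n(0),g_n).$$
*Suppose that $\|x_n-z_n\|_T\to0$ and $\limsup_n\frac12\int_0^T\|u_n\|^2dt\le b$. Then a subsequence of $\{x_n\}$ converges uniformly to a path $y$ with $A_T(y)\le b$.*

3.2. *The exponential martingale.* By Proposition 2.1(b), $\{X_n(0)\}$ is exponentially tight. Conditioning on $X_n(0)$ and using Condition 1.2, we obtain for each $a>0$ a compact $K$ with
$$P(X_n\notin C_K[0,T])\le e^{-na}\quad\text{for all large }n. \tag{3.6}$$

For a continuous adapted $U_0$-valued process $v$, put
$$R_n^v(t)=\frac1{\sqrt n}\int_0^t\langle v,dW\rangle-\frac12\int_0^t\|v\|^2ds.$$
Then $e^{nR_n^v}$ is a positive local martingale starting at $1$. For $G\in\mathcal F_0^n$ and $b\in\mathbb R$, the maximal inequality for supermartingales gives
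$$P\Bigl(G\cap\Bigl\{\sup_{t\le T}R_n^v(t)>b\Bigr\}\Bigr)\le e^{-nb}P(G). \tag{3.7}$$
If $\tau\le T$ is a stopping time and $\|v\|$ is bounded by a constant on $[0,\tau)$, Novikov's criterion gives
$$\mathbb E\bigl[1_Ge^{nR_n^v(\tau)}\bigr]=P(G). \tag{3.8}$$

Finally, let $Z$ be an adapted solution of $\dot Z=C_nZ+g$, and put $D=X_n-Z$. Apply Itô's formula [7, Theorem 4.17] and discard the term $\langle D,C_nX_n-C_nZ\rangle\,dt\le0$. This gives
$$d\,\frac12\|D\|^2\le\Bigl(\langle D,F_n(X_n)-g\rangle+\frac1{2n}\|B_n(X_n)\|_{HS}^2\Bigr)dt+\frac1{\sqrt n}\langle B_n^*(X_n)D,dW\rangle. \tag{3.9}$$

3.3. *The lower bound.*

LEMMA 3.4. *For every $y\in C_E[0,T]$ and $\delta>0$,*
$$\liminf_n\frac1n\log P(\|X_n-y\|_T<2\delta)\ge-I_0(y(0))-A_T(y).$$

PROOF. We may assume that the right side is finite. Take any control $u$ admissible in (3.4), and set
$$c=\frac12\int_0^T\|u\|^2dt,\qquad a=I_0(y(0))+c+1.$$
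Choose $K$ as in (3.6). Let $y_n=\Gamma_n(y(0),F(y)+B(y)u)$, so that $y_n\to y$ uniformly. Define
$$D=X_n-y_n,\qquad\lambda(t)=\frac{2a}{\delta^2}\exp\Bigl(2L\int_t^T(1+\|u\|)\,ds\Bigr),\qquad v=-\lambda B_n^*(X_n)D,$$
and
$$\tau=T\wedge\inf\{t\le T:X_n(t)\notin K\text{ or }\|D(t)\|>\delta\}.$$
The stochastic integrals in $\frac\lambda2\|D\|^2$ and in $R_n^v$ cancel. Thus (3.9) yields $d(\frac\lambda2\|D\|^2+R_n^v)\le\Theta_n\,dt$, where
$$\Theta_n=\frac{\dot\lambda}2\|D\|^2+\lambda\langle D,F_n(X_n)-F(y)-B(y)u\rangle-\frac{\lambda^2}2\|B_n^*(X_n)D\|^2+\frac\lambda{2n}\|B_n(X_n)\|_{HS}^2.$$

Before $\tau$, $X_n$ lies in $K$ and $D$ lies in the compact set of differences $Q=K-\overline{\bigcup_my_m([0,T])}$. In $\Theta_n$, drop the last term and replace $F_n,B_n^*,y$ by $F,B^*,y_n$, respectively. By Lemma 3.2 and the Lipschitz property of $F$ and $B$, the error is at most $o(1)(1+\|u(t)\|)$, uniformly for $t<\tau$. With $q=\lambda B^*(X_n)D$, the resulting expression is
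$$\Bigl[\frac{\dot\lambda}2\|D\|^2+\lambda\bigl\langle D,F(X_n)-F(y_n)+(B(X_n)-B(y_n))u\bigr\rangle\Bigr]+\Bigl[-\langle q,u\rangle-\frac12\|q\|^2\Bigr].$$
The first bracket is nonpositive because $\dot\lambda=-2L(1+\|u\|)\lambda$. The second is at most $\frac12\|u\|^2$. Integration gives
$$R_n^v(\tau)\le\frac{\lambda(0)}2\|D(0)\|^2+c+o(1)-\frac{\lambda(\tau)}2\|D(\tau)\|^2. \tag{3.10}$$

Fix $0<\gamma<1$ and let $G_n=\{\lambda(0)\|X_n(0)-y(0)\|^2<2\gamma\}$. If $X_n\in C_K[0,T]$ and $\|D\|_T>\delta$, then $\|D(\tau)\|\ge\delta$, so $\frac12\lambda(\tau)\|D(\tau)\|^2\ge a$. Since $v$ is bounded before $\tau$, we may combine (3.8), (3.10) and (3.6). For large $n$,
$$\begin{aligned}P(G_n)&\le e^{n(\gamma+c+o(1))}\,\mathbb E\,e^{-n\lambda(\tau)\|D(\tau)\|^2/2}\\&\le e^{n(\gamma+c+o(1))}\bigl(P(\|D\|_T\le\delta)+2e^{-na}\bigr).\end{aligned}$$
The initial LDP gives $\liminf n^{-1}\log P(G_n)\ge-I_0(y(0))$. Since $a>I_0(y(0))+c+\gamma$, the term $2e^{-na}$ is negligible, and
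$$\liminf_n\frac1n\log P(\|X_n-y_n\|_T\le\delta)\ge-I_0(y(0))-c-\gamma.$$
For large $n$ we have $\|y_n-y\|_T<\delta$. Let $\gamma\downarrow0$ and optimize over $u$. □

3.4. *The upper bound and exponential tightness.*

LEMMA 3.5. *The sequence $\{X_n\}$ is exponentially tight in $C_E[0,T]$. For every $y\in C_E[0,T]$,*
$$\lim_{\delta\downarrow0}\limsup_n\frac1n\log P(\|X_n-y\|_T<\delta)\le-I_0(y(0))-A_T(y). \tag{3.11}$$

PROOF. Fix $a>0$ and choose $K$ as in (3.6). By Lemma 3.2 there are constants $0<\lambda_n\to\infty$ with $\lambda_nn^{-1}\sup_K\|B_n\|_{HS}^2\to0$. Define $Z_n$ by $Z_n(0)=X_n(0)$ and
$$\dot Z_n=C_nZ_n+F_n(X_n)+B_n(X_n)u_n,\qquad u_n=\lambda_nB_n^*(X_n)(X_n-Z_n).$$
For each path of $X_n$, this is an ordinary differential equation whose right side is continuous in $t$ and uniformly Lipschitz in $Z_n$. Picard iteration gives a unique solution and shows that it is adapted.

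Put $D=X_n-Z_n$ and multiply (3.9) by $\lambda_n$. Since $\lambda_n\langle D,B_n(X_n)u_n\rangle=\|u_n\|^2$, we obtain, for all $t\le T$,
$$\frac{\lambda_n}2\|D(t)\|^2+\frac12\int_0^t\|u_n\|^2ds\le R_n^{u_n}(t)+\frac{\lambda_n}{2n}\int_0^t\|B_n(X_n)\|_{HS}^2\,ds. \tag{3.12}$$
Discard the null set on which this fails. For $b\in\mathbb R$, let
$$\Omega_n(b)=\Bigl\{X_n\in C_K[0,T],\ \sup_{t\le T}R_n^{u_n}(t)\le b\Bigr\},$$
which is empty when $b<0$. On $\Omega_n(b)$, the right side of (3.12) is at most $b+o(1)$. Hence, on this event,
$$\|X_n-Z_n\|_T^2\le\frac{2b+o(1)}{\lambda_n},\qquad\frac12\int_0^T\|u_n\|^2dt\le b+o(1).$$
Lemma 3.3 now gives the following property.

$(*)$ *If $n_k\to\infty$ and $\omega_k\in\Omega_{n_k}(b)$, then a subsequence of the paths $X_{n_k}(\omega_k)$ converges uniformly to a path of action at most $b$.*

To prove exponential tightness, use tightness of each individual law to choose compact sets $\mathcal Q_n\subset C_E[0,T]$ with $P(X_n\notin\mathcal Q_n)\le e^{-na}$. The set
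$$\mathcal K=\bigcup_n\bigl(\mathcal Q_n\cap X_n(\Omega_n(a))\bigr)$$
is relatively compact. Indeed, a sequence in $\mathcal K$ either has infinitely many terms in one $\mathcal Q_n$ or is covered by $(*)$. By (3.6) and (3.7), $P(X_n\notin\overline{\mathcal K})\le3e^{-na}$ for large $n$. As $a$ is arbitrary, $\{X_n\}$ is exponentially tight.

To prove (3.11), take a real number $b<A_T(y)$. By $(*)$, for small $\delta$ and all large $n$, the event $\{\|X_n-y\|_T<\delta\}$ is disjoint from $\Omega_n(b)$. Then (3.6) and (3.7) give
$$P(\|X_n-y\|_T<\delta)\le e^{-na}+e^{-nb}P(\|X_n(0)-y(0)\|\le\delta).$$
By the initial LDP and lower semicontinuity of $I_0$, the left side of (3.11) is at most $-\min\{a,\ b+I_0(y(0))\}$. Let $b\uparrow A_T(y)$ and $a\uparrow\infty$. □

3.5. *The large deviation theorem.*

PROOF OF THEOREM 1.3. By Lemmas 3.4 and 3.5 and Proposition 2.1(a), the LDP holds on each $[0,T]$ with good rate function $I_0(y(0))+A_T(y)$. By Proposition 2.1(c), it holds in $C_E[0,\infty)$ with good rate function
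$$I_0(y(0))+\sup_TA_T(y). \tag{3.13}$$
Proposition 2.1(b) now gives (a).

Apply the finite-horizon result to deterministic initial values $x_n\to x$. Their rate function is $0$ at $x$ and $\infty$ elsewhere. We find that $A_t$ is a good rate function on $\{y\in C_E[0,t]:y(0)=x\}$. By Proposition 2.1(b),
$$V_n(t)f(x_n)\longrightarrow V(t)f(x):=\sup\{f(y(t))-A_t(y):y(0)=x\}, \tag{3.14}$$
where $V_n(t)f(x')$ denotes the expression under the limit in (1.2).

The sequence $x_n\to x$ was arbitrary, so the joint limit (1.2) exists. That is, given $\varepsilon>0$, we have $|V_n(t)f(x')-V(t)f(x)|\le\varepsilon$ for all large $n$ and all $x'$ near $x$. Letting $n\to\infty$ shows that $V(t)f$ is continuous, and clearly $|V(t)f|\le\sup|f|$. We have $V(0)f=f$, and (3.5) and (3.14) give $V(s+t)=V(s)V(t)$. This proves (b).

It remains to identify (3.13) with (1.3). Put
$$c_t(x,z)=\inf\{A_t(y):y(0)=x,\ y(t)=z\}.$$
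By goodness, the infimum is attained when finite. By Proposition 2.1(b), $c_t(x,\cdot)$ is lower semicontinuous. Formula (3.14) reads $V(t)f(x)=\sup_z\{f(z)-c_t(x,z)\}$, so $I_t(z\mid x)\le c_t(x,z)$. Conversely, if $f\in C_b(E)$ and $f\le c_t(x,\cdot)$, then $V(t)f(x)\le0$, so $I_t(z\mid x)\ge f(z)$. A nonnegative lower semicontinuous function is the supremum of its bounded continuous minorants. Hence $I_t(z\mid x)=c_t(x,z)$.

Fix $y$ and let $\Sigma$ be the supremum in (1.3). By (3.5), $\Sigma\le\sup_TA_T(y)$. For the converse, suppose $\Sigma<\infty$ and fix $T$. Join the successive points $y(iT2^{-k})$, $0\le i\le2^k$, by minimizing paths. By (3.5), the resulting path $y^k$ belongs to the compact set
$$\{w\in C_E[0,T]:w(0)=y(0),\ A_T(w)\le\Sigma\}.$$
Any limit point of $\{y^k\}$ agrees with $y$ at all times $iT2^{-k}$, and therefore on $[0,T]$. Thus $A_T(y)\le\Sigma$, which proves (c). □

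**4. Compactness of controlled paths.** This section is deterministic and uses only (3.2), (3.3) and Lemmas 3.1 and 3.2.

PROOF OF LEMMA 3.3. By Lemma 3.2, $M=\sup_n\|g_n\|_{L^2}$ is finite.

(1) *A convergent subsequence.* Given $\varepsilon>0$, cover $K$ by finitely many balls of radius $\varepsilon$ with centers $\xi^j\in\mathcal D(C)$. By Condition 1.1(2), there are $\xi_n^j\to\xi^j$ with $N=\sup_{n,j}\|C_n\xi_n^j\|<\infty$. For large $n$, every point $z_n(s)$ is within $2\varepsilon$ of some $\xi_n^j$. The constant path $\xi_n^j$ solves (3.1) with forcing $-C_n\xi_n^j$, so (3.3) gives
$$\|z_n(s+h)-\xi_n^j\|\le2\varepsilon+Nh+M\sqrt h,\qquad 0\le s\le s+h\le T.$$
Thus $\|x_n(s+h)-x_n(s)\|\le5\varepsilon+Nh+M\sqrt h$ for all but finitely many $n$, and $\{x_n\}$ is equicontinuous. By the Arzelà–Ascoli theorem and weak compactness, we may pass to a subsequence along which $x_n\to y$ uniformly and $g_n\to g$ weakly in $L^2(0,T;E)$. Then also $z_n\to y$ uniformly.

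(2) *The limit equation.* Let $w_n=\Gamma_n(y(0),g)$. By (3.2),
$$\frac12\|z_n(t)-w_n(t)\|^2\le\frac12\|x_n(0)-y(0)\|^2+\int_0^t\langle z_n-w_n,g_n-g\rangle\,ds.$$
Here $z_n-w_n$ converges uniformly to $y-\Gamma(y(0),g)$, while $g_n-g$ converges weakly to zero. So the right side tends to zero, and $y=\Gamma(y(0),g)$.

(3) *The control.* For $p\in C_E[0,T]$, Lemma 3.2 and the Cauchy–Schwarz inequality give
$$\Bigl|\int_0^T\langle g-F(y),p\rangle\,dt\Bigr|=\lim_n\Bigl|\int_0^T\langle u_n,B_n^*(x_n)p\rangle\,dt\Bigr|\le\sqrt{2b}\,\|B^*(y)p\|_{L^2}.$$
Therefore $B^*(y)p\mapsto\int_0^T\langle g-F(y),p\rangle\,dt$ is a well-defined linear functional, of norm at most $\sqrt{2b}$, on a subspace of $L^2(0,T;U_0)$. By the Riesz theorem it is represented by some $u$ with $\frac12\|u\|_{L^2}^2\le b$. Since $p$ is arbitrary, $g=F(y)+B(y)u$. Hence $A_T(y)\le b$. □

## APPENDIX

**A.1. Convergence of the flows.** We compare $\Gamma_n$ with the implicit Euler scheme of Crandall and Liggett [5].

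PROOF OF LEMMA 3.1. We show that the paths are uniformly Cauchy. By (3.3), it suffices to treat step functions $g$. Working one interval at a time and using (3.3) again, it suffices to treat constant $g$. A constant can be absorbed into $C_n$ and $C$, since the normalization $C_n0=0$ is not used below. So let $g=0$.

By (3.3) and density, we may take $x=\xi_0$ with $(\xi_0,\eta_0)\in C$. We may also replace $\Gamma_n(x,0)$ by $z_n=\Gamma_n(x_n,0)$, where $(x_n,C_nx_n)\to(\xi_0,\eta_0)$. Let $M=\sup_n\|C_nx_n\|$. Comparing $z_n$ with its time shifts in (3.3) gives $\|C_nz_n(t)\|=\|\dot z_n(t)\|\le M$.

Fix $h>0$. Since $C$ is $m$-dissipative, we can successively choose $(\xi_k,\eta_k)\in C$ with $\xi_k-h\eta_k=\xi_{k-1}$. Dissipativity gives $\langle\eta_k-\eta_{k-1},\eta_k\rangle\le0$, so $\|\eta_k\|\le\|\eta_0\|\le M$. Let $w$ be the piecewise linear path with $w(kh)=\xi_k$. On $((k-1)h,kh)$ we have $\dot w=\eta_k$ and $\|w-\xi_k\|\le Mh$. Hence
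$$\frac d{dt}\frac12\|z_n-w\|^2\le\langle C_nz_n-\eta_k,z_n-\xi_k\rangle+2M^2h\le o(1)+2M^2h.$$
For the last inequality, approximate $(\xi_k,\eta_k)$ by points on the graph of $C_n$ and use dissipativity of $C_n$. The error is uniform on $[0,T]$ because $z_n$ and $C_nz_n$ are uniformly bounded and only finitely many $k$ occur.

Thus $\limsup_n\|z_n-w\|_T^2\le4M^2Th$. Since $h$ is arbitrary, $\{z_n\}$ is Cauchy. □

## REFERENCES

[1] Brezis, H. (1973). *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*. North-Holland, Amsterdam.

[2] Brezis, H. and Pazy, A. (1972). Convergence and approximation of semigroups of nonlinear operators in Banach spaces. *J. Funct. Anal.* **9** 63–74.

[3] Budhiraja, A. and Dupuis, P. (2000). A variational representation for positive functionals of infinite dimensional Brownian motion. *Probab. Math. Statist.* **20** 39–61.

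[4] Chigansky, P. and Liptser, R. (2006). The Freidlin–Wentzell LDP with rapidly growing coefficients. arXiv:math/0605365.

[5] Crandall, M. G. and Liggett, T. M. (1971). Generation of semi-groups of nonlinear transformations on general Banach spaces. *Amer. J. Math.* **93** 265–298.

[6] Crandall, M. G. and Lions, P.-L. (1994). Hamilton–Jacobi equations in infinite dimensions. VI. Nonlinear $A$ and Tataru's method refined. In *Evolution Equations, Control Theory, and Biomathematics* 51–89. Dekker, New York.

[7] Da Prato, G. and Zabczyk, J. (1992). *Stochastic Equations in Infinite Dimensions*. Cambridge Univ. Press.

[8] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[9] Feng, J. (2006). Large deviation for diffusions and Hamilton–Jacobi equation in Hilbert spaces. *Ann. Probab.* **34** 321–385.

[10] Feng, J. and Kurtz, T. G. (2006). *Large Deviations for Stochastic Processes*. Amer. Math. Soc., Providence, RI.

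[11] Kraaij, R. C. (2020). The exponential resolvent of a Markov process and large deviations for Markov processes via Hamilton–Jacobi equations. *Electron. J. Probab.* **25**.

[12] Krasovskii, N. N. and Subbotin, A. I. (1988). *Game-Theoretical Control Problems*. Springer, New York.

[13] Liu, W. (2008). Large deviations for stochastic evolution equations with small multiplicative noise. arXiv:0801.1443.

[14] Osipov, Yu. S. and Kryazhimskii, A. V. (1995). *Inverse Problems for Ordinary Differential Equations: Dynamical Solutions*. Gordon and Breach.

[15] Puhalskii, A. A. (2004). On some degenerate large deviation problems. *Electron. J. Probab.* **9** 862–886.

[16] Ren, J., Xu, S. and Zhang, X. (2009). Large deviations for multi-valued stochastic differential equations. arXiv:0912.5271.

[17] Ren, J. and Zhang, X. (2008). Freidlin–Wentzell's large deviations for stochastic evolution equations. arXiv:0801.1830.

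[18] Święch, A. (2009). A PDE approach to large deviations in Hilbert spaces. *Stochastic Process. Appl.* **119** 1081–1123.
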